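\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ltrop}{\mathbb{L}^{\mathrm{trop}}}
\newcommand{\cu}[1]{\mathcal{#1}}
\newcommand{\inner}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Toric vector bundles from spectral networks]{Toric vector bundles from spectral networks: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Suen states that a spectral network on the polygon of a complete toric surface turns rank 1 local systems on the spectral cover into toric vector bundles with prescribed tropicalization, and that it does so injectively. We give a short self-contained proof. The bundle is read off from one filtration for each edge of the polygon. For injectivity, an induction running backwards along the walls shows that the diagonal entries of an isomorphism of bundles glue to an isomorphism of local systems.
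\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X_\Sigma$ be a complete toric surface over a field $\Bbbk$, and let $\Delta$ be a polygon dual to its fan $\Sigma$. Payne \cite{Payne} assembled the weights of a toric vector bundle on $X_\Sigma$ into a branched cover of $\Sigma$ carrying a piecewise linear function. Such an object is called a \emph{tropical Lagrangian multi-section}, and the one attached to a bundle is its \emph{tropicalization}. The problem of finding a bundle with given tropicalization was studied in \cite{Suen23} and, through mirror symmetry, in \cite{OS}.

A \emph{spectral network}, in the sense of Gaiotto, Moore and Neitzke \cite{GMN}, is a labelled graph on the base of a branched cover of surfaces. Regluing the direct image of a rank 1 local system along the edges of this graph removes its monodromy at the branch points. This operation is called \emph{non-abelianization}. Suen applied it to covers of $\Delta$, and the main theorem of \cite{Suen} is the following.

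\begin{theorem}[=Theorem \ref{thm:main}]\label{thm:intro}
Let $\Ltrop$ be a tropical Lagrangian multi-section over $\Sigma$. Let $\cu W$ be a spectral network subordinate to a simply branched cover $p:L\to\Delta$, with flag data given by the slopes of $\Ltrop$. Then each rank 1 local system $\cu L$ on $L$ determines a toric vector bundle $\cu E(\cu W,\cu L)$ on $X_\Sigma$ with tropicalization $\Ltrop$. The resulting map of moduli spaces
$$\Psi_{\cu W}:\cu M(L,GL_1)\to\cu M(X_\Sigma,\Ltrop),\qquad \cu L\mapsto\cu E(\cu W,\cu L),$$
is injective.
\end{theorem}

As in \cite{Suen}, the multi-section is separated, and the network has finitely many solitons, so that its wall-crossing factors are defined (Convention \ref{conv:finite}).

The proof in \cite{Suen} takes the non-abelianization theorem for twisted local systems from \cite{GMN}. It inserts monomials into four kinds of transition factors along the boundary of a shrunken polygon, and then checks the cocycle condition and the independence of auxiliary choices. Injectivity is deduced by restricting to the toric boundary. That restriction sees only the holonomy of $\cu L$ along $\partial L$, so a further argument is needed when $L$ has positive genus (Remark \ref{rmk:genus}).

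Our proof rests on one rule. Since $\Delta$ is a disk, non-abelianization produces a single vector space $V$, with a basis $e_1,\dots,e_r$ at each point off the network, and
\begin{center}
\emph{crossing a wall labelled $\alpha\beta$ adds a multiple of $e_\beta$ to $e_\alpha$.}
\end{center}
Along an edge of $\Delta$ these moves preserve a filtration of $V$, and the filtrations define the bundle. An isomorphism between two such bundles is a matrix $(f_{\mu\nu})$ which changes across walls by row and column operations. Across an $\alpha\beta$-wall its diagonal changes only by multiples of $f_{\beta\alpha}$. This entry vanishes on walls that reach $\partial\Delta$, and the vanishing propagates backwards to all walls. So the diagonal is an isomorphism of the two local systems on $L$.

Several ingredients are known, and we reprove what we need of them. The description of toric vector bundles by filtrations is due to Klyachko \cite{Klyachko}. The local computations at branch points and joints, and the invariant flags at the boundary, come from \cite{GMN}. We define the wall-crossing factors inductively by the vanishing of monodromy, as Ionita and Morrissey do \cite{IM}, and we treat signs as in Hollands and Neitzke \cite{HN}. The closest results on injectivity concern framed or Stokes local systems. In rank 2, the uniqueness of abelianization for Fock--Goncharov networks is proved in \cite[Section 5.2]{HN}. In higher rank, Casals and Nho \cite{CN} obtain injectivity for exact Lagrangians under a Reeb-positivity condition, by comparison with microlocal sheaves. The backward induction in Proposition \ref{prop:inj} appears to be new. It works in every rank and needs no Lagrangian.

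\subsection*{Organization}
Sections \ref{sec:trop} and \ref{sec:networks} fix the definitions. We carry out non-abelianization in Section \ref{sec:nonab} and prove Theorem \ref{thm:intro} in Section \ref{sec:main}. Section \ref{sec:remarks} is not needed for the proof. It identifies our bundle with that of \cite{Suen} and shows that the finiteness convention cannot be dropped.

\section{From spectral networks to toric vector bundles}

Let $\Sigma$ be a complete rational fan in $N_{\mathbb R}$, where $N\cong\mathbb Z^2$, and let $M$ be the dual lattice. The chart of a cone $\tau$ is $U(\tau)=\Spec\Bbbk[\tau^\vee\cap M]$, and the monomial $z^u$ has weight $u$ for the torus $T=\Spec\Bbbk[M]$. We write $\rho$ for a ray, $v_\rho$ for its primitive generator, and $\sigma$ for a maximal cone. The dual faces of $\Delta$ are the closed edge $\check\rho$ and the vertex $\check\sigma$. The moduli spaces in Theorem \ref{thm:intro} are regarded as sets of isomorphism classes.

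\subsection{Tropical data}\label{sec:trop}

\begin{definition}
An $r$-fold \emph{tropical Lagrangian multi-section} $\Ltrop$ is a connected cone complex covering $\Sigma$ with degree $r$, unramified away from the origin, together with a continuous function which is linear, of slope $m(\sigma^{(\alpha)})\in M$, on each lift $\sigma^{(\alpha)}$ of each maximal cone. For a lift $\rho^{(\alpha)}\subset\sigma^{(\alpha)}$ of a ray, put
$$h_\rho(\alpha):=\inner{m(\sigma^{(\alpha)}),v_\rho}.$$
By continuity this depends only on $\rho^{(\alpha)}$. Following \cite[Section 2.1]{Suen}, we always take $\Ltrop$ to be \emph{separated}: for each $\rho$, the $r$ integers $h_\rho(\alpha)$ are distinct.
\end{definition}

The tropicalization of a toric vector bundle has one copy of $\sigma$ for each weight of an equivariant frame over $U(\sigma)$. Two copies are glued along a common ray when their weights agree on it. By separatedness, the tropicalization is $\Ltrop$ exactly when these weights are $m(\sigma^{(1)}),\dots,m(\sigma^{(r)})$ for every $\sigma$.

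\subsection{Spectral networks}\label{sec:networks}

Let $p:L\to\Delta$ be a cover of degree $r$ with simple branch points, all in the interior $\mathring\Delta$. Over $\partial\Delta$ its sheets are identified with those of $\Ltrop$: lifts of a face $\check\tau$ correspond to lifts of $\tau$, compatibly with incidence. We number the sheets only locally and use no branch cuts.

\begin{definition}\label{def:network}
A \emph{spectral network} $\cu W$ with flag data given by $\Ltrop$ is a finite oriented graph embedded in $\Delta$, meeting $\partial\Delta$ only in vertices. Its edges are called \emph{walls}, and each is labelled by an ordered pair $\alpha\beta$ of distinct sheets over it. Every branch point is a vertex, and the other vertices in $\mathring\Delta$ are called \emph{joints}. The following conditions are imposed.
\begin{enumerate}
\item[(W1)] Three walls leave each branch point, and none enters it. They are labelled by the two sheets that meet there, in an order which is reversed from each wall to the next.
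\item[(W2)] At a joint, each incoming wall is \emph{continued} by its own outgoing wall with the same label. Moreover, one of the following holds.
\begin{enumerate}
\item[(a)] There are no other outgoing walls, and no sheet is both the first entry of a label and the second entry of a label at the joint.
\item[(b)] There are three outgoing walls, labelled $\alpha\beta$, $\beta\gamma$, $\alpha\gamma$. The first two continue incoming walls. The third, called the \emph{new wall}, may or may not do so.
\end{enumerate}
\item[(W3)] If a wall labelled $\alpha\beta$ ends on $\check\rho$, then $h_\rho(\alpha)>h_\rho(\beta)$.
\end{enumerate}
\end{definition}

This covers the non-degenerate networks of \cite[Definition 2.4]{Suen}, which are the ones used there to construct bundles. They are finite because $\Delta$ is compact. Type (a) includes crossings of walls $\alpha\beta,\gamma\delta$ with $\alpha\ne\delta$ and $\beta\ne\gamma$, as well as points where a wall passes a branch cut. Type (b) is scattering. The slope condition of \cite{Suen} requires $m(\sigma^{(\alpha)})-m(\sigma^{(\beta)})\in\tau^\vee$ for an $\alpha\beta$-wall ending on $\check\tau$, where $\sigma\supset\tau$. By separatedness this is (W3).

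The \emph{solitons} on the walls are generated by the traffic rules of \cite[Section 9.3]{GMN}. A wall leaving a branch point carries one soliton. A soliton on an incoming wall gives one on its continuation. At a joint of type (b), each pair of solitons on the incoming walls $\alpha\beta$ and $\beta\gamma$ gives one on the new wall.

\begin{convention}\label{conv:finite}
The wall-crossing factors in \cite{Suen} are sums in $\Bbbk$ over the solitons generated by these rules, and are taken to be finite sums. Accordingly, we understand that the generating process terminates. A wall without solitons has trivial factor, and we erase all such walls.
\end{convention}

\begin{lemma}\label{lem:order}
After this erasure, {\rm(W1)--(W3)} still hold and no wall starts on $\partial\Delta$. There are integers $n(w)$, one for each wall $w$, such that $n(w)<n(w')$ whenever $w'$ continues $w$, or $w'$ is the new wall at the joint where $w$ ends.
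\end{lemma}

\begin{proof}
Walls starting on $\partial\Delta$ are erased, and walls leaving branch points are kept. An outgoing wall that is not new is kept exactly when the wall it continues is kept. A joint of type (b) keeps its new wall if both $\alpha\beta$ and $\beta\gamma$ are kept. Otherwise it becomes a joint of type (a) or disappears. Finally, let $n(w)$ be the largest number of steps used to generate a soliton on $w$. In both cases of the statement, every soliton on $w$ is used to generate one on $w'$, so $n(w)<n(w')$.
\end{proof}

\subsection{Non-abelianization}\label{sec:nonab}

Let $R\subset L$ be the set of ramification points. Fix a rank 1 local system $\varepsilon$ on $L-R$ with monodromy $-1$ around each point of $R$. One is obtained by changing sign across disjoint arcs from $R$ to $\partial L$. For a rank 1 local system $\cu L$ on $L$, put $\cu A:=\cu L\otimes\varepsilon$. Away from the branch points, $p_*\cu A$ is locally the sum of the restrictions $\cu A_\alpha$ of $\cu A$ to the sheets.

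A \emph{coefficient} on a wall $w$ labelled $\alpha\beta$ is a flat section $s_w$ of $\Hom(\cu A_\alpha,\cu A_\beta)$ along $w$. Given coefficients on all walls, cut $p_*\cu A$ along each wall $w$ and reglue its right side to its left side by $1+s_w$. The result is a local system $\cu V$ on $\mathring\Delta$ minus the vertices of $\cu W$.

\begin{lemma}\label{lem:nonab}
There is a unique choice of coefficients such that $\cu V$ has trivial monodromy around every vertex in $\mathring\Delta$, and every outgoing wall at a joint, other than a new wall, has the same coefficient as the wall it continues.
\end{lemma}

\begin{proof}
Near a branch point, only the two sheets that meet there are affected. In a suitable frame on these sheets, the anticlockwise monodromy of $p_*\cu A$ is $J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, and by (W1) the three walls contribute
$$\begin{pmatrix}1&0\\c&1\end{pmatrix}\begin{pmatrix}1&b\\0&1\end{pmatrix}\begin{pmatrix}1&0\\a&1\end{pmatrix}=\begin{pmatrix}1+ab&b\\a+c+abc&1+bc\end{pmatrix}.$$
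This equals $J^{-1}$ exactly when $(a,b,c)=(-1,1,-1)$, which fixes these three coefficients.

We define the other coefficients in increasing order of $n(w)$. A small loop around a joint crosses an incoming wall and its continuation in opposite directions. In type (a) all factors commute, so they cancel in pairs. In type (b) they lie in a group of $3\times3$ unitriangular matrices, which is abelian modulo its centre $1+\Hom(\cu A_\alpha,\cu A_\gamma)$. Hence the product of all factors except that of the new wall is central, and exactly one coefficient on the new wall cancels it. By Lemma \ref{lem:order}, each step uses only coefficients already defined.
\end{proof}

With these coefficients $\cu V$ is constant, because $\mathring\Delta$ is simply connected. Let $V$ be its $r$-dimensional space of global sections. Over a small disk without branch points, choose a flat frame of each $\cu A_\alpha$. At every point of the disk off the network, these frames give a basis $e_1,\dots,e_r$ of $V$. By construction, crossing a wall labelled $\alpha\beta$ changes the basis by
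\begin{equation}\label{eqn:rule}
e_\alpha\mapsto e_\alpha+c\,e_\beta,\qquad e_\mu\mapsto e_\mu\quad(\mu\ne\alpha),
\end{equation}
for some $c\in\Bbbk$. This rule is all that we use from now on.

\subsection{Proof of the main theorem}\label{sec:main}

For each ray $\rho$, let $D_\rho\subset\mathring\Delta$ be a thin connected collar of the closed edge $\check\rho$. We take it so thin that it contains no vertices and meets $\cu W$ only in final segments of walls ending on $\check\rho$. At a point of $D_\rho$ off the network, put
$$F_\rho(k):=\mathrm{span}\{e_\alpha:h_\rho(\alpha)\le k\}\subset V,\qquad k\in\mathbb Z.$$
By (W3) and \eqref{eqn:rule}, this subspace does not change across walls in $D_\rho$. So it is independent of the point.

For each maximal cone $\sigma$, let $e_\alpha(\sigma)$ be the basis at a point off the network, close enough to $\check\sigma$ to lie in both adjacent collars. Define the free graded $\Bbbk[\sigma^\vee\cap M]$-module
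$$E_\sigma:=\bigoplus_{\alpha=1}^r\Bbbk[\sigma^\vee\cap M]\cdot z^{m(\sigma^{(\alpha)})}e_\alpha(\sigma)\ \subset\ \Bbbk[M]\otimes V.$$

\begin{proposition}\label{prop:bundle}
The modules $E_\sigma$ glue to a toric vector bundle $\cu E(\cu W,\cu L)$ with tropicalization $\Ltrop$. If $\cu E(\cu W,\cu L)\cong\cu E(\cu W,\cu L')$ as toric vector bundles, then there is a linear isomorphism $f:V\to V'$ with $f(F_\rho(k))=F'_\rho(k)$ for all $\rho$ and $k$. Here primes denote the objects built from $\cu L'$.
\end{proposition}

\begin{proof}
The localization of $E_\sigma$ to $T$ is $\Bbbk[M]\otimes V$. For a ray $\rho\subset\sigma$, its localization to $U(\rho)$ is spanned by the $z^ue_\alpha(\sigma)$ with $\inner{u,v_\rho}\ge h_\rho(\alpha)$, so it equals
\begin{equation}\label{eqn:ray}
\bigoplus_{u\in M}z^u\,F_\rho(\inner{u,v_\rho}).
\end{equation}
Neither depends on $\sigma$. Hence the $E_\sigma$ glue inside $\Bbbk[M]\otimes V$, and the displayed frames have the required weights. Each $E_\sigma$ is the intersection of the modules \eqref{eqn:ray} for its two rays, so the bundle does not depend on the chosen points.

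Over $T$, an equivariant isomorphism is a graded isomorphism $\Bbbk[M]\otimes V\to\Bbbk[M]\otimes V'$, and so has the form $1\otimes f$. It identifies the modules \eqref{eqn:ray}, so $f$ identifies the filtrations.
\end{proof}

\begin{proposition}\label{prop:inj}
If a linear isomorphism $f:V\to V'$ satisfies $f(F_\rho(k))=F'_\rho(k)$ for all $\rho$ and $k$, then $\cu L\cong\cu L'$.
\end{proposition}

\begin{proof}
Off the network, write $f(e_\mu)=\sum_\nu f_{\mu\nu}e'_\nu$. The entry $f_{\mu\nu}$ represents a flat section of $\Hom(\cu A_\mu,\cu A'_\nu)$. Since $f$ preserves the filtrations,
\begin{equation}\label{eqn:triangular}
f_{\mu\nu}=0\quad\text{on }D_\rho\quad\text{whenever }h_\rho(\mu)<h_\rho(\nu).
\end{equation}
Applying \eqref{eqn:rule} to both bases gives the following rule.
\begin{itemize}
\item[($*$)] Crossing an $\alpha\beta$-wall adds a multiple of row $\beta$ to row $\alpha$, and a multiple of column $\alpha$ to column $\beta$.
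\end{itemize}
In particular, $f_{\beta\alpha}$ is the same on both sides of an $\alpha\beta$-wall. Being flat, it vanishes either along the whole wall or nowhere on it.

\smallskip
\noindent\emph{Claim: $f_{\beta\alpha}=0$ along every wall $w$ labelled $\alpha\beta$.}
\smallskip

We use descending induction on $n(w)$. If $w$ ends on $\partial\Delta$, the claim follows from (W3) and \eqref{eqn:triangular}. Otherwise $w$ ends at a joint, and the claim holds for its continuation. It then suffices to show that $f_{\beta\alpha}$ is the same in all sectors around the joint. By ($*$), this entry can change only across a wall whose label begins with $\beta$ or ends with $\alpha$. In type (a) there is no such wall.

In type (b), number the sheets so that the labels are $12$, $23$, $13$. No label begins with $3$ or ends with $1$, so $f_{31}$ is the same in all sectors. It is zero, by the induction hypothesis for the new wall. The entry $f_{21}$ can change only across a $23$-wall, and $f_{32}$ only across a $12$-wall. In both cases the change is a multiple of $f_{31}=0$. This proves the claim.

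\smallskip
By ($*$), the diagonal entries change across an $\alpha\beta$-wall only by multiples of $f_{\beta\alpha}$. By the claim, they do not change at all. They therefore glue to a flat section $g$ of $\Hom(\cu A,\cu A')=\Hom(\cu L,\cu L')$ on the interior of $L$ minus finitely many points. Since $\Hom(\cu L,\cu L')$ is a local system on all of $L$, the section extends to $L$. On $D_\rho$ the invertible matrix $(f_{\mu\nu})$ is triangular, by \eqref{eqn:triangular} and separatedness, so its diagonal entries are nonzero. Every component of $L$ meets $p^{-1}(D_\rho)$. Hence $g$ vanishes nowhere, and $g:\cu L\to\cu L'$ is an isomorphism.
\end{proof}

Isomorphic local systems give isomorphic bundles, by the uniqueness in Lemma \ref{lem:nonab}. Propositions \ref{prop:bundle} and \ref{prop:inj} therefore prove the theorem.

\begin{theorem}\label{thm:main}
Let $\cu W$ be a spectral network subordinate to $p:L\to\Delta$, with flag data given by $\Ltrop$. For every rank 1 local system $\cu L$ on $L$, the toric vector bundle $\cu E(\cu W,\cu L)$ has tropicalization $\Ltrop$. The map $\Psi_{\cu W}:\cu M(L,GL_1)\to\cu M(X_\Sigma,\Ltrop)$ is injective. \qed
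\end{theorem}

\section{Remarks and an example}\label{sec:remarks}

\subsection{Comparison with the original construction}

\begin{remark}
Our bundle is the one constructed in \cite[Section 2.4]{Suen}. There, a spin structure is used to twist $\cu L$ into a local system on the punctured tangent bundle of $L$, with monodromy $-1$ around the fibres. A constant vector field on $\Delta$ lifts to $L-R$ with index $-1$ at each point of $R$. Pulling back along this lift turns the twisted system into $\cu L\otimes\varepsilon$, with $\varepsilon$ determined by the spin structure.

The sums over solitons then become coefficients in our sense. They pass unchanged through joints except on new walls, by the traffic rules, and they give trivial monodromy by \cite[Section 10.1]{GMN}. So they are the coefficients of Lemma \ref{lem:nonab}. Now write $e_\alpha(\sigma_1)=\sum_\beta g_{\alpha\beta}e_\beta(\sigma_2)$ for adjacent cones $\sigma_1,\sigma_2$. Then $(g_{\alpha\beta})$ is the path-ordered product of parallel transports and wall-crossing factors along the edge from $\check\sigma_1$ to $\check\sigma_2$. The transition matrix between our frames is
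$$\Bigl(g_{\alpha\beta}\,z^{m(\sigma_1^{(\alpha)})-m(\sigma_2^{(\beta)})}\Bigr).$$
This is the matrix $G_{\sigma_1\sigma_2}$ of \cite{Suen}, because the monomials in its factors telescope.
\end{remark}

\begin{remark}\label{rmk:genus}
The restriction of $\cu E(\cu W,\cu L)$ to the toric boundary is glued from the graded pieces of the filtrations $F_\rho$, so it depends only on $\cu L|_{\partial L}$. Take $r=2$ and three branch points, as in the first example of \cite[Section 3.1]{Suen}. Then $L$ is a torus with one hole, $\cu M(L,GL_1)\cong(\Bbbk^\times)^2$, and every $\cu L$ is trivial on $\partial L$. All these bundles have the same restriction to the toric boundary, yet Proposition \ref{prop:inj} distinguishes them.
\end{remark}

\subsection{The finiteness convention}

Convention \ref{conv:finite} holds automatically for the finite networks that \cite{Suen} draws from exact Lagrangian multi-sections. There the $\alpha\beta$-walls are gradient lines of $\varphi^{(\alpha)}-\varphi^{(\beta)}$, where $\varphi$ is a function on $L$. This difference is zero where a wall leaves a branch point, increases strictly along walls, and is additive at scattering joints. Its value at the end of a wall therefore increases at each step of the traffic rules, and the process terminates.

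For abstract networks the convention cannot be omitted: under the local conditions (W1)--(W3) alone, a bundle need not exist.

\begin{example}
Let $X_\Sigma=\mathbb P^2$ and $r=3$, and consider the network below. The dashed branch cuts exchange the sheets $1,3$ on the left and $2,3$ on the right. The new wall $12$ closes up into a loop, so solitons circulate forever.
\begin{center}
\begin{tikzpicture}[scale=0.85,>=stealth,font=\small]
\draw[thick] (-4,0)--(4,0)--(0,6)--cycle;
\draw[dashed] (-1.2,1.2)--(-4,0);
\draw[dashed] (1.2,1.2)--(4,0);
\draw[->] (-1.2,1.2)--(-3.2,1.2) node[midway,above]{$31$};
\draw[->] (-1.2,1.2)--(-1.2,0) node[midway,right]{$31$};
\draw[->] (-1.2,1.2)--(1.44,3.84) node[pos=0.85,left]{$13$};
\draw[->] (1.2,1.2)--(3.2,1.2) node[midway,above]{$23$};
\draw[->] (1.2,1.2)--(1.2,0) node[midway,left]{$23$};
\draw[->] (1.2,1.2)--(-1.44,3.84) node[pos=0.85,right]{$32$};
\draw[->] (0,2.4) arc (180:0:0.5) node[right]{$12$};
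\draw (1,2.4) arc (0:-180:0.5);
\fill (-1.2,1.2) circle (2.5pt);
\fill (1.2,1.2) circle (2.5pt);
\node[left] at (-2.1,3.1) {$(0,1,2)$};
\node[right] at (2.1,3.1) {$(1,2,0)$};
\node[below] at (0,0) {$(0,2,1)$};
\end{tikzpicture}
\end{center}
The triple beside an edge is $(h_\rho(1),h_\rho(2),h_\rho(3))$. These values define a separated $\Ltrop$, and (W1)--(W3) hold.

Suppose that a toric vector bundle has tropicalization $\Ltrop$. Its sections over the charts $U(\rho)$ define filtrations as in \eqref{eqn:ray}, and an equivariant frame over $U(\sigma)$ splits both filtrations at $\check\sigma$. Let $\ell_i\subset P_i$ be the line $F_\rho(0)$ and the plane $F_\rho(1)$, with $i=1,2,3$ for the left, right and bottom edges. The top vertex gives $\ell_1\subset P_2$. The lower right vertex gives $\ell_3\subset P_2\ne P_3$. The lower left vertex gives $\ell_1\subset P_3$ and $\ell_1\ne\ell_3$. Thus $P_2=\ell_1+\ell_3=P_3$, a contradiction.
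\end{example}

\begin{thebibliography}{GMN13}

\bibitem[CN25]{CN}
R.~Casals and Y.~J. Nho, \emph{Spectral networks and Betti Lagrangians}, preprint (2025), arXiv:2504.08144.

\bibitem[GMN13]{GMN}
D.~Gaiotto, G.~W. Moore, and A.~Neitzke, \emph{Spectral networks}, Ann. Henri Poincar\'e \textbf{14} (2013), no.~7, 1643--1731.

\bibitem[HN16]{HN}
L.~Hollands and A.~Neitzke, \emph{Spectral networks and Fenchel--Nielsen coordinates}, Lett. Math. Phys. \textbf{106} (2016), no.~6, 811--877.

\bibitem[IM21]{IM}
M.~Ionita and B.~Morrissey, \emph{Spectral networks and non-abelianization}, preprint (2021), arXiv:2103.12285.

\bibitem[Kly90]{Klyachko}
A.~A. Klyachko, \emph{Equivariant bundles on toral varieties}, Math. USSR-Izv. \textbf{35} (1990), no.~2, 337--375.

\bibitem[OS24]{OS}
Y.-G. Oh and Y.-H. Suen, \emph{Lagrangian multi-sections and their toric equivariant mirror}, Adv. Math. \textbf{441} (2024), Paper No. 109545.

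\bibitem[Pay09]{Payne}
S.~Payne, \emph{Toric vector bundles, branched covers of fans, and the resolution property}, J. Algebraic Geom. \textbf{18} (2009), no.~1, 1--36.

\bibitem[Sue23a]{Suen23}
Y.-H. Suen, \emph{Tropical Lagrangian multisections and toric vector bundles}, Pacific J. Math. \textbf{325} (2023), no.~2, 299--330.

\bibitem[Sue23b]{Suen}
Y.-H. Suen, \emph{Toric vector bundles, non-abelianization, and spectral networks}, preprint (2023), arXiv:2310.16539.

\end{thebibliography}

\end{document}
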